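\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Nklt}{Nklt}
\DeclareMathOperator{\ddiv}{div}

\begin{document}

\title[Intermittent scaling for generalised pairs]{MMP with intermittent scaling for\\ log canonical generalised pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(X/Z,B+M)$ be a $\Q$-factorial NQC log canonical generalised pair, and let $\K$ be a compact set of big classes whose augmented base loci contain no log canonical centre. We prove that in an arbitrary MMP of this pair only finitely many models have a nef class in $\K+\R(K_X+B+M)$. In particular, every MMP with scaling of such a big class terminates. Termination persists if the scaling class varies and if arbitrary steps are inserted. There is no assumption in lower dimensions and no positivity assumption on $B+M$.
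\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the termination of the Minimal Model Program for the generalised pairs of Birkar and Zhang \cite{BZ16}.

Let $(X/Z,B+M)$ be a $\Q$-factorial NQC log canonical generalised pair. We call $P+N$ a \emph{scaling divisor} if $N\geq0$, $P$ is the pushforward of an NQC divisor, $\big(X,(B+N)+(M+P)\big)$ is log canonical and $K_X+B+N+M+P$ is nef over $Z$. Lazi\'c and Tsakanikas \cite[Theorem 1.1]{LT21} proved that \emph{some} MMP with scaling of $P+N$ terminates. They assumed the existence of minimal models of smooth varieties of lower dimension and, in the pseudoeffective case, an NQC weak Zariski decomposition. Tsakanikas and Xie \cite{TX23} treated pairs which are not $\Q$-factorial. Minimal models are now known to exist \cite{OAI26}, so both assumptions can be dropped, see Theorem \ref{thm:known}. The extremal rays in these results still have to be chosen in a special way.

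Here we consider programs whose rays are chosen arbitrarily. A class $H\in N^1(X/Z)$ is called \emph{strongly big} if $H\equiv_Z A+E$, where $A$ is ample over $Z$ and $E$ is an effective $\R$-divisor whose support contains no log canonical centre of $(X,B+M)$. For a klt pair this just means that $H$ is big. Our main theorem reads as follows.

\begin{thm}\label{thm:main}
Let $(X/Z,B+M)$ be a $\Q$-factorial log canonical generalised pair which is NQC or is not pseudoeffective over $Z$. Let $\K\subseteq N^1(X/Z)$ be a compact set of strongly big classes, and let
\[ X=X_1\dashrightarrow X_2\dashrightarrow X_3\dashrightarrow\cdots \]
be any $(K_X+B+M)$-MMP over $Z$. Then there are only finitely many $i$ for which some class
\[ H+t(K_X+B+M),\qquad H\in\K,\quad t\in\R, \]
becomes nef over $Z$ on $X_i$.

If we allow only $t\leq c$ for a fixed real number $c$, then the same holds for every $\Q$-factorial log canonical generalised pair.
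\end{thm}

In an MMP with scaling of a strongly big divisor every model is of this form. So for such divisors ``some MMP'' becomes ``every MMP'', and no condition on the singularities of the divisor is needed.

\begin{cor}\label{cor:scaling}
Let $(X/Z,B+M)$ be a $\Q$-factorial log canonical generalised pair which is NQC or is not pseudoeffective over $Z$. Let $C$ be a strongly big $\R$-divisor such that $K_X+B+M+C$ is nef over $Z$. Then every $(K_X+B+M)$-MMP over $Z$ with scaling of $C$ terminates.
\end{cor}

Theorem \ref{thm:main} asks for much less than a scaling rule. The class $H$ may change from one model to another, the numbers $t$ need not be monotone, and the steps between two of the distinguished models are unrestricted.

For an arbitrary scaling divisor, compactness is needed only modulo that divisor.

\begin{thm}\label{thm:scaling}
Let $(X/Z,B+M)$ be a $\Q$-factorial NQC log canonical generalised pair, let $P+N$ be a scaling divisor, and let $\K$ be a compact set of strongly big classes. Then in any $(K_X+B+M)$-MMP over $Z$ with scaling of $P+N$ there are only finitely many models on which some class in
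\[ \K+\R(K_X+B+M)+\R(P+N) \]
becomes nef over $Z$. In particular, if some real linear combination of $K_X+B+M$ and $P+N$ is strongly big, then every such MMP terminates.
\end{thm}

Sometimes the condition in Theorem \ref{thm:main} is automatic, and then all programs terminate. The nef part need not be NQC here.

\begin{cor}\label{cor:movable}
Let $(X/Z,B+M)$ be a $\Q$-factorial log canonical generalised pair. Assume that for each non-zero class $L$ in the closed movable cone of $X/Z$ there is $t\in\R$ such that $L+t(K_X+B+M)$ is strongly big. Then every $(K_X+B+M)$-MMP over $Z$ terminates. This applies, for instance, to all klt generalised pairs on $X$ when every non-zero class in that cone is big.
\end{cor}

In the rational klt case the boundary may supply part of the positivity.

\begin{thm}\label{thm:klt}
Let $(X/Z,B+M)$ be a $\Q$-factorial klt generalised pair such that $K_X+B+M$ is a $\Q$-divisor. Suppose that it has an infinite MMP over $Z$, with models $X_i$.
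\begin{enumerate}[\normalfont (a)]
\item The Cartier index of $K_{X_i}+B_i+M_i$ tends to infinity.
\item Let $L\in N^1(X/Z)$ be the limit of classes $L^{(i)}$, where $i$ runs through an infinite set and $L^{(i)}$ becomes nef over $Z$ on $X_i$. Then $L+B+M+t(K_X+B+M)$ is not big over $Z$ for any $t\in\R$.
\end{enumerate}
\end{thm}

The closest earlier results concern usual pairs. Hashizume \cite{Has26} proved that every MMP of a klt pair with big boundary terminates. For rational boundaries this is the case $L=0$, $t=0$ of Theorem \ref{thm:klt}(b). Hu and Huang \cite{HH26} proved termination for log canonical pairs whose boundary contains an ample divisor, for projective klt pairs such that some $B+t(K_X+B)$ is big, and for every log canonical MMP with scaling of an ample divisor. In each case either the pair itself carries the positivity, or every step obeys one scaling rule. Theorem \ref{thm:main} requires neither. Those papers also bound the number of steps, and \cite{HH26} does not assume $\Q$-factoriality; we do not recover these refinements.

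We do not prove the termination of flips in general. Nor do we prove that every MMP with scaling of an arbitrary divisor $P+N$ terminates. What remains is the case where the nef cones of the models leave every compact set of strongly big classes, modulo the divisors indicated above.

\medskip

The proof has three ingredients. The first is Landi's recent theorem that minimal log discrepancies are lower semicontinuous \cite{Lan26}. Shokurov \cite{Sho04} showed that this property and the ascending chain condition together imply termination. In Section \ref{sec:moving} we run his argument without the chain condition. We find that an infinite MMP has \emph{one fixed} valuation whose log discrepancy stays bounded and increases infinitely often. This is why it suffices to control a subsequence of the models. The second ingredient is the method of Han, Qi and Zhuang \cite{HQZ25}, who bound Cartier indices in an MMP of general type through the singularities of a big linear system. In our setting the Negativity lemma provides the required estimate on the distinguished models. The third is adjunction to finite covers of log canonical centres, for which we follow \cite[Section 3]{HH26}. These are combined in Section \ref{sec:special}, and the results above are deduced in Section \ref{sec:proofs}.

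\section{Preliminaries}

We work over $\C$ and use the terminology of \cite[Section 2]{LT21}, except that our discrepancies are \emph{log} discrepancies. Varieties are quasi-projective, and $X/Z$ indicates that $X$ is projective over $Z$. A generalised pair, or \emph{g-pair}, is NQC only if we say so. The Negativity lemma is \cite[Lemma 3.39]{KM98}.

\subsection{Generalised pairs}
A \emph{valuation} is the order of vanishing $v$ along a prime divisor over $X$. For an $\R$-Cartier divisor $G$ we write $v(G)$ for the coefficient of that prime divisor in the pullback of $G$. The log discrepancy of $v$ is denoted by $a(v,X,B+M)$, or by $a(v,X)$ for the pair $(X,0)$. If $X$ is $\Q$-factorial, then the Negativity lemma gives
\begin{equation}\label{eq:drop}
a(v,X,B+M)\leq a(v,X).
\end{equation}

Let $(X,B+M)$ be log canonical. Take a log resolution $Y\to X$ to which the nef part descends. Let $B_Y$ be the crepant boundary, and let $\Delta$ be a reduced simple normal crossing divisor containing its support and the exceptional divisors. If $E_1,\dots,E_r$ are the components of $\Delta$ through the centre of $v$, then
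\begin{equation}\label{eq:snc}
a(v,X,B+M)=a(v,Y,\Delta)+\sum_{j=1}^r v(E_j)\,a(E_j,X,B+M).
\end{equation}
Here $a(v,Y,\Delta)$ is a non-negative integer, and it vanishes only if $v$ is monomial with respect to $\Delta$. Hence log discrepancies take only finitely many values below any given bound. Moreover, there is $\varepsilon\in(0,1]$ such that
\begin{equation}\label{eq:eps}
a(v,X,B+M)\geq\varepsilon\, a(v,Y)
\end{equation}
whenever the centre of $v$ is not contained in $\Nklt(X,B+M)$.

An $\R$-divisor on $X$ is \emph{admissible} if its support contains no log canonical centre. As $X$ is quasi-projective and has finitely many such centres, every $\R$-Cartier divisor is $\R$-linearly equivalent to an admissible one. Likewise, every ample class in $N^1(X/Z)$ contains an effective admissible divisor.

\subsection{The MMP}
Let $X\dashrightarrow X'$ be a birational contraction over $Z$ between $\Q$-factorial varieties, and let $G'$ be the pushforward of an $\R$-divisor $G$. By the Negativity lemma, the class of $G'$ and the number $v(G')-v(G)$ depend only on the class of $G$ in $N^1(X/Z)$, and
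\begin{equation}\label{eq:neg}
v(G)\leq v(G')\quad\text{for all $v$, if $G$ is nef over $Z$.}
\end{equation}

An MMP of a $\Q$-factorial log canonical g-pair $(X/Z,B+M)$ is a sequence $X=X_1\dashrightarrow X_2\dashrightarrow\cdots$ of divisorial contractions and flips over $Z$ between $\Q$-factorial varieties. We write $G_i$ for the pushforward of $G$ to $X_i$. We fix an admissible divisor $D\sim_\R K_X+B+M$ and set
\[ a_i(v):=a(v,X_i,B_i+M_i),\qquad \delta_i(G,v):=v(G_i)-v(G). \]
Thus $a_i(v)-a_1(v)=-\delta_i(D,v)$.

Let $X_i\to Z_i\leftarrow X_{i+1}$ be the $i$-th step. On its normalised graph, the difference of the pullbacks of $D_i$ and $D_{i+1}$ is effective. By the Negativity lemma its support is the full preimage of the image in $Z_i$ of the exceptional locus. So $a_{i+1}(v)\geq a_i(v)$, with strict inequality exactly when the centre of $v$ on $X_i$ lies in the exceptional locus. In particular, the log canonical centres on $X_{i+1}$ are the transforms of those on $X_i$ which do not lie in that locus.

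We call an MMP \emph{stable} if each step is a flip and is an isomorphism at the generic point of every log canonical centre. By the above, any MMP becomes stable after finitely many steps.

We record what is known about scaling.

\begin{thm}\label{thm:known}
Let $(X/Z,B+M)$ be a $\Q$-factorial NQC log canonical g-pair and let $P+N$ be a scaling divisor.
\begin{enumerate}[\normalfont (a)]
\item Some $(K_X+B+M)$-MMP over $Z$ with scaling of $P+N$ ends with a minimal model or a Mori fibre space.
\item In any infinite MMP over $Z$ with scaling of $P+N$, the nef thresholds are eventually constant.
\end{enumerate}
\end{thm}

\begin{proof}
Smooth varieties with relatively pseudoeffective canonical class have relative minimal models; see \cite{OAI26} and \cite[Corollary 1.2]{HH26}. By \cite[Corollary 1.3]{LT21}, every pseudoeffective $\Q$-factorial NQC log canonical g-pair then has a minimal model, and hence an NQC weak Zariski decomposition. So (a) is \cite[Theorem 1.1]{LT21}.

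In (b), let $\lambda$ be the limit of the thresholds. The g-pair $\big(X,(B+\lambda N)+(M+\lambda P)\big)$ is pseudoeffective, so it has a minimal model. By \cite[Theorem 4.1]{LT21}, the MMP can then be infinite only if one of the thresholds equals $\lambda$.
\end{proof}

\subsection{Strongly big classes}
The strongly big classes form an open convex cone, and each of them contains an effective admissible divisor.

\begin{lem}\label{lem:big}
Consider an MMP of a $\Q$-factorial log canonical g-pair $(X/Z,B+M)$.
\begin{enumerate}[\normalfont (a)]
\item If $H$ is strongly big on $X$, then $H_i$ is strongly big on $X_i$.
\item Let $\K$ be a compact set of strongly big classes and let $A$ be an effective admissible divisor. Then there are $\eta>0$ and an effective admissible divisor $\Theta$ such that
\[ \eta\, v(A_i)\leq\delta_i(H,v)+v(\Theta)\quad\text{for all $H\in\K$, all $i$ and all $v$.} \]
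\end{enumerate}
\end{lem}

\begin{proof}
(a) Admissible divisors push forward to admissible divisors, so we may assume that $H$ is ample over $Z$. Let $G$ be a divisor on $X$ such that $G_i$ is ample over $Z$. For small $s>0$ we have $H-sG\equiv_Z E$ with $E$ effective and admissible. Then $H_i\equiv_Z sG_i+E_i$.

(b) For small $\eta>0$ the compact set $\K-\eta A$ consists of strongly big classes, so it lies in the convex hull of finitely many such classes. Hence there is an effective admissible divisor $\Theta'$ such that every $H\in\K$ satisfies $H\equiv_Z\eta A+G$ for some $0\leq G\leq\Theta'$. Since $v(G_i)\geq0$, we may take $\Theta:=\eta A+\Theta'$.
\end{proof}

\subsection{Minimal log discrepancies}
For a non-generic scheme point $x$ of a g-pair, $\mld(x)$ is the least log discrepancy of a valuation whose centre has generic point $x$. The dimension of $x$ is that of its closure.

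Landi \cite[Theorem 1.1]{Lan26} proved Ambro's conjecture \cite{Amb99} that $\mld$ is lower semicontinuous on the closed points of a pair. We need this only for klt pairs with rational boundary.

\begin{lem}\label{lem:lsc}
Let $(S,B+M)$ be a klt g-pair of dimension $n$.
\begin{enumerate}[\normalfont (a)]
\item Every closed point $x$ satisfies $\mld(x)\leq n$.
\item Let $\Xi$ be a set of points of dimension $d<n$ with $\mld\leq\alpha$. Then every point of dimension $d$ in the closure of $\Xi$ has $\mld\leq\alpha$.
\item Every affine open subset of $S$ has a small $\Q$-factorial modification.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $S$ is affine. Choose $\pi\colon Y\to S$, $B_Y$ and $\Delta$ as in \eqref{eq:snc}, in such a way that $\Delta$ supports an effective divisor $F$ with $-F$ ample. Then
\begin{equation}\label{eq:mld}
\mld(x)=\min_{\pi(y)=x}\big(\codim y-\mult_yB_Y\big).
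\end{equation}
The fibre dimensions of the open strata of $\Delta$ are generically constant over the closure of $x$. So a general closed point $x'$ of this closure satisfies
\begin{equation}\label{eq:general}
\mld(x')=\mld(x)+\dim x.
\end{equation}

Let $M_Y$ be the nef part on $Y$. For small $s>0$, choose a general effective divisor $G\sim_\R M_Y-sF$ with small coefficients. Then $B_Y+sF+G$ has simple normal crossing support and is the crepant boundary of a usual klt pair $(S,\Gamma)$. This gives (c) by \cite[Corollary 1.4.3]{BCHM10}.

The condition that $K_S+\Gamma$ be $\R$-Cartier defines a rational affine space of coefficients. So after a small perturbation we may assume that $\Gamma$ is rational. At most $n$ components of the crepant boundary pass through any point of $Y$. By \eqref{eq:mld}, the function $\mld$ of the g-pair is therefore a uniform limit of the corresponding functions of klt pairs with rational boundary. Hence it is lower semicontinuous on closed points. This gives (a), and together with \eqref{eq:general} it gives (b).
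\end{proof}

\subsection{Cartier indices}
The next lemma is a form of the index bound of \cite{HQZ25}, which rests on the finite degree formula for local volumes \cite{XZ21}.

\begin{lem}\label{lem:index}
Let $Y$ be a smooth variety of dimension $n>0$ and let $A_Y$ be an effective Weil divisor on $Y$. Let $U\subseteq H^0(Y,\OO_Y(A_Y))\subseteq\C(Y)$ be a finite-dimensional subspace containing $1$ and a transcendence basis. Then for each $C>0$ there is a positive integer $I$ with the following property.

Let $S$ be a $\Q$-factorial klt variety birational to $Y$, and let $G$ be an effective Weil divisor on $S$ with $U\subseteq H^0(S,\OO_S(G))$. Assume that each valuation $v$ with a centre on $S$ has a centre on $Y$ and satisfies
\[ v(G)+a(v,Y)\leq C\,a(v,S). \]
Then $IF$ is Cartier for every Weil divisor $F$ on $S$.
\end{lem}

\begin{proof}
Let $U^m$ be the span of the products of $m$ elements of $U$. By \cite[Lemma 5.1(i)]{HH26} there is $c_1\in(0,1]$ such that $\big(Y,c_1(A_Y+\frac1m\ddiv s)\big)$ is klt for all $m\geq1$ and all non-zero $s\in U^m$. Thus $v(s)/m\leq a(v,Y)/c_1$. Setting $c_2:=c_1/(C+1)$, we see that all pairs $\big(S,c_2(G+\frac1m\ddiv s)\big)$ are klt. Under this condition \cite[Lemma 5.1(ii)]{HH26} gives the conclusion with $I=\lfloor n^n/c_2^n\rfloor!$.
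\end{proof}

\section{Log discrepancies in an infinite sequence}\label{sec:moving}

We start with a relative version of the count of cycle classes used in \cite{Sho04}.

\begin{lem}\label{lem:cycles}
For $i\geq1$, let $W_i\to\widetilde W_i\leftarrow W_{i+1}$ be surjective morphisms over $Z$ between reduced schemes projective over $Z$. Assume that both are isomorphisms over the complement of a closed set $R_i\subseteq\widetilde W_i$, with preimages $R_i^-\subseteq W_i$ and $R_i^+\subseteq W_{i+1}$. If $\dim R_i^+<d$ for all $i$, then $\dim R_i^-<d$ for $i\gg0$.
\end{lem}

\begin{proof}
Suppose that infinitely many $R_i^-$ contain a subvariety of dimension $d$. We may assume that the images of these subvarieties in $Z$ all have the same dimension $e$, and $e<d$ since $\dim R_i<d$. Cut $Z$ by $e$ very general hyperplanes and replace all schemes by the reduced preimages. Set $k:=d-e\geq1$. Now $R_i^+$ and $R_i$ have dimension less than $k$ for all $i$, and infinitely many $R_i^-$ contain a \emph{projective} subvariety of dimension $k$.

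Let $\mathcal A(W)\subseteq H_{2k}(W,\Q)$ be the finite-dimensional space spanned by the classes of projective subvarieties of dimension $k$. Each such class is non-zero, as an ample line bundle has positive degree on it. Taking strict transforms shows that $\mathcal A(W_i)\to\mathcal A(\widetilde W_i)$ is surjective. Its kernel is non-zero for infinitely many $i$.

On the other hand, $H_{2k}(R_i^+,\Q)=0$, so the map
\[ H_{2k}(W_{i+1},\Q)\to H_{2k}(W_{i+1},R_i^+;\Q)\simeq H_{2k}(\widetilde W_i,R_i;\Q) \]
is injective. It factors through $H_{2k}(\widetilde W_i,\Q)$, hence $\mathcal A(W_{i+1})\to\mathcal A(\widetilde W_i)$ is injective. Thus $\dim\mathcal A(W_i)$ is non-increasing and drops infinitely often, which is absurd.
\end{proof}

The following setting covers both an MMP of a klt g-pair and the maps which an MMP induces on a log canonical centre.

\begin{notation}\label{not:sequence}
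For $i\geq1$, let $S_i/Z$ be log canonical g-pairs of dimension $n\geq1$, with log discrepancy functions $b_i$. Suppose we are given birational morphisms $S_i\to T_i\leftarrow S_{i+1}$ over $Z$ to varieties $T_i/Z$, and closed subsets $C_i\subsetneq T_i$ with preimages $C_i^-\subseteq S_i$ and $C_i^+\subseteq S_{i+1}$, such that:
\begin{enumerate}[(i)]
\item both morphisms are isomorphisms over $T_i\setminus C_i$;
\item $b_{i+1}(v)\geq b_i(v)$ for all $v$, with strict inequality if and only if the centre of $v$ on $T_i$ lies in $C_i$;
\item $C_i^-\cap\Nklt(S_i)=\emptyset$.
\end{enumerate}
We say that $v$ \emph{moves at step $i$} if $b_{i+1}(v)>b_i(v)$. The conditions imply that $C_i^+\cap\Nklt(S_{i+1})=\emptyset$, and that each step identifies neighbourhoods of the non-klt loci. In particular, a valuation centred in the non-klt locus on one model is centred in it on all models, and it never moves.
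\end{notation}

\begin{prop}\label{prop:moving}
Assume Notation \ref{not:sequence}. If $C_i\neq\emptyset$ for infinitely many $i$, then there is a valuation $w$ which moves at infinitely many steps and satisfies $b_i(w)\leq n$ for all $i$.
\end{prop}

\begin{proof}
We may omit the steps with $C_i=\emptyset$. We write $\mld_i$ for the minimal log discrepancy on $S_i$.

\medskip

\emph{Step 1.} Let $m_i$ be the least value of $b_i$ on the valuations which move at step $i$. Then $m_i\leq n$ by Lemma \ref{lem:lsc}(a). Set
\[ \alpha_i:=\inf_{j\geq i}m_j,\qquad \alpha:=\lim_{i\to\infty}\alpha_i\leq n. \]
Let $\mathcal V_i$ be the set of valuations which move at some step $j\geq i$. If $v\in\mathcal V_i$ and $j\geq i$ is the first such step, then
\begin{equation}\label{eq:first}
b_i(v)=b_j(v)\geq m_j\geq\alpha_i.
\end{equation}
Moreover, $S_i\dashrightarrow S_j$ is an isomorphism at the generic point of the centre of $v$. So every valuation with the same centre on $S_i$ belongs to $\mathcal V_i$.

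Conversely, a valuation $v$ computing $m_j$ for some $j\geq i$ lies in $\mathcal V_i$ and has $b_i(v)\leq m_j$. Hence $\alpha_i$ is the infimum of $b_i$ on $\mathcal V_i$. This infimum is attained by \eqref{eq:snc}. Thus \eqref{eq:first} shows that $\alpha_i=m_j$ for some $j\geq i$.

\medskip

\emph{Step 2.} We show that $\alpha_i<\alpha$ for all $i$. This is Shokurov's argument.

Otherwise, after discarding finitely many steps, we have $m_i\geq\alpha$ for all $i$, with equality infinitely often by Step 1. Choose $d$ such that for infinitely many $i$ the set $C_i^-$ contains a point of dimension $d$ with $\mld_i=\alpha$. Let $W_i\subseteq S_i$ be the closure of the set of all points of dimension $d$ outside $\Nklt(S_i)$ with $\mld_i\leq\alpha$. The $i$-th step identifies $W_i\setminus C_i^-$ with $W_{i+1}\setminus C_i^+$.

Every point of $C_i^+$ has $\mld_{i+1}>m_i\geq\alpha$. Therefore no component of $W_{i+1}$ lies in $C_i^+$, and Lemma \ref{lem:lsc}(b) gives
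\[ \dim(W_{i+1}\cap C_i^+)<d. \]
The number of components of $W_i$ is thus non-increasing, and it drops whenever a component lies in $C_i^-$. So for $i\gg0$ no component lies in $C_i^-$, and then $W_i$ and $W_{i+1}$ have the same image in $T_i$. Lemma \ref{lem:cycles} now gives $\dim(W_i\cap C_i^-)<d$ for $i\gg0$. This contradicts the choice of $d$.

\medskip

\emph{Step 3.} We show that for some $k$ the set
\[ \mathcal F:=\{v\in\mathcal V_k\mid b_k(v)<\alpha\} \]
is finite.

Fix $k_0$ with $\alpha_{k_0}>\alpha-1$. Let $\Sigma$ be the set of numbers in $[0,n]$ of the form $c$ or $b_{k_0}(u)+c$, where $c$ is a positive integer and $u$ is a valuation. It is finite by \eqref{eq:snc}. So we can choose $k\geq k_0$ with
\[ \Sigma\cap[\alpha_k,\alpha)=\emptyset. \]
Take a log resolution $(Y,\Delta)$ of $S_k$ as in \eqref{eq:snc}.

Let $v\in\mathcal F$, let $y$ be the generic point of its centre on $Y$, and let $E_1,\dots,E_r$ be the components of $\Delta$ through $y$. Set
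\[ \beta:=\sum_{j=1}^r b_k(E_j),\qquad c:=\codim y-r\geq0. \]
The order of vanishing at $y$ has log discrepancy $\beta+c\leq b_k(v)$. It has the same centre on $S_k$ as $v$, so it belongs to $\mathcal V_k$. By \eqref{eq:first},
\[ \alpha_k\leq\beta+c<\alpha. \]

Suppose that $c\geq1$. If $r=0$, then $\beta+c\in\Sigma$. If $r>0$, then $\beta=b_k(u)$, where $u$ is the order of vanishing along the component of $E_1\cap\dots\cap E_r$ through $y$. As $b_k(u)<\alpha-1<\alpha_{k_0}$, we have $u\notin\mathcal V_{k_0}$ by \eqref{eq:first}. Hence $b_k(u)=b_{k_0}(u)$, and again $\beta+c\in\Sigma$. Both cases contradict the choice of $k$.

Thus $c=0$, and $y$ is the generic point of one of the finitely many strata of $\Delta$. Furthermore $b_k(v)<\alpha<\beta+1$, so \eqref{eq:snc} shows that $v$ is monomial. Its centre is not in $\Nklt(S_k)$, so all $b_k(E_j)$ are positive. By \eqref{eq:snc} the integers $v(E_j)$ are then bounded. Hence $\mathcal F$ is finite.

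\medskip

\emph{Step 4.} By Step 2 there are infinitely many $j\geq k$ with $m_j<\alpha$. A valuation computing such an $m_j$ lies in $\mathcal F$. So one valuation $w$ computes infinitely many of them. It moves at each of these steps, and $b_i(w)<\alpha\leq n$ for all $i$ by monotonicity.
\end{proof}

\section{On special termination}\label{sec:special}

Throughout this section we fix a stable MMP of a $\Q$-factorial log canonical g-pair $(X/Z,B+M)$.

We use the canonical bundle formula for g-pairs \cite{CHLX23} in the following form. Let $E/Z$ be a log canonical g-pair with log discrepancy function $a^E$. Let $E\to S$ be a fibration over $Z$, with $S$ normal, such that the log canonical divisor of the g-pair is $\R$-linearly trivial over $S$. Then the discriminant and moduli parts define a log canonical g-pair on $S/Z$. By the definition of the discriminant, its log discrepancies are
\begin{equation}\label{eq:cbf}
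b(v)=\min\big\{a^E(u)/e\ \big|\ u|_{\C(S)}=e\,v,\ e\geq1\big\}.
\end{equation}

For usual pairs, parts (a) and (b) of the next lemma are in \cite[Section 3]{HH26}.

\begin{lem}\label{lem:adjunction}
Let $V$ be either $X$ or a log canonical centre of positive dimension, and let $V_i$ be its transform on $X_i$. There is a finite extension $\Bbbk$ of $\C(V)$ with the following property. Let $S_i$ be the normalisation of $V_i$ in $\Bbbk$, with the induced map $\nu_i\colon S_i\to X_i$. Then $S_i/Z$ carries a log canonical g-pair, with log discrepancy function $b_i$, such that:
\begin{enumerate}[\normalfont (a)]
\item $b_i(v)-b_1(v)=v(\nu_1^*D)-v(\nu_i^*D_i)$ for all $v$;
\item $\nu_i$ maps each log canonical centre of $S_i$ onto a log canonical centre of $X_i$ properly contained in $V_i$;
\item if $F$ is an admissible Weil divisor on $X_i$ and $Q$ is a prime divisor on $S_i$ with $b_i(Q)>0$, then the coefficient of $Q$ in $\nu_i^*F$ has denominator at most $1/b_i(Q)$.
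\end{enumerate}
\end{lem}

\begin{proof}
For $V=X$ take $S_i=X_i$. Otherwise fix a log canonical place $E$ with centre $V$, and let $\Bbbk$ be the algebraic closure of $\C(V)$ in $\C(E)$. By \cite[Lemma 4.5]{BZ16} there is a $\Q$-factorial crepant model $h_i\colon Y_i\to X_i$ on which $E$ is a divisor and all of whose exceptional divisors are log canonical places. Let $E_i$ be the normalisation of $E$ on $Y_i$. Adjunction \cite[Definition 4.7 and Remark 4.8]{BZ16} makes $E_i$ a log canonical g-pair; denote its log discrepancies by $a_i^E$. The Stein factorisation of $E_i\to V_i$ is $E_i\to S_i\to V_i$, and we give $S_i$ the g-pair structure \eqref{eq:cbf}.

(a) On a common log resolution, the crepant boundaries of $X_1$ and $X_i$ differ by the difference of the pullbacks of $D$ and $D_i$. Restricting to $E$, we obtain
\[ a_i^E(u)-a_1^E(u)=e\big(v(\nu_1^*D)-v(\nu_i^*D_i)\big) \]
whenever $u|_\Bbbk=e\,v$. Now apply \eqref{eq:cbf}.

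(b) If $b_i(v)=0$, then $a_i^E(u)=0$ for some $u$ above $v$. On a log resolution, the centre of $u$ is a stratum of the part of the crepant boundary with coefficient $1$. Its image on $X_i$ is therefore a log canonical centre. This image is also the image of the centre of $v$, so it has smaller dimension than $V_i$.

(c) Let $u$ be given by a prime divisor on $E_i$ dominating $Q$, and let $e$ be its multiplicity over $Q$. Then $a_i^E(u)\geq e\,b_i(Q)>0$. The pair $(Y_i,E)$ is log canonical, and its different is at most the boundary of the g-pair on $E_i$. So the different has coefficient less than $1$ at $u$. By the classification of log canonical surface pairs \cite[Section 3.3]{Kol13}, this coefficient is $1-1/m$, where $m$ times any Weil divisor is Cartier at the corresponding codimension $2$ point of $Y_i$. Thus $a_i^E(u)\leq1/m$, and $me\leq1/b_i(Q)$.

As $F$ is admissible, $h_i^*F$ is the strict transform of $F$, hence a Weil divisor. Its restriction to $E_i$ has order in $\frac1m\Z$ at $u$. So the coefficient of $Q$ in $\nu_i^*F$ lies in $\frac1{me}\Z$.
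\end{proof}

\begin{thm}\label{thm:core}
Let $\K$ be a compact set of strongly big classes, let $\Theta$ be an effective admissible divisor on $X$, and let $c\geq0$. Then there are only finitely many indices $i$ for which some $H\in\K$ satisfies
\begin{equation}\label{eq:tame}
\delta_i(H,v)\leq v(\Theta)+c\big(a_i(v)-a_1(v)\big)\quad\text{for all }v.
\end{equation}
\end{thm}

\begin{proof}
Suppose that the set $J$ of these indices is infinite. Embed $X$ in a projective space and let $A$ be an admissible hyperplane section. By Lemma \ref{lem:big}(b), after enlarging $\Theta$ and $c$ we have
\begin{equation}\label{eq:ample}
v(A_i)\leq v(\Theta)+c\big(v(D)-v(D_i)\big)\quad\text{for all $i\in J$ and all $v$.}
\end{equation}

Let $V$ be either a log canonical centre or $X$. We prove by induction on $\dim V$ that $V_i$ is disjoint from the flipping locus for $i\gg0$. For $V=X$ this contradicts the infinitude of $J$. For $\dim V=0$ it holds since the MMP is stable. So let $\dim V>0$, and suppose that $V_i$ meets the flipping locus infinitely often. We use the notation of Lemma \ref{lem:adjunction}.

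\medskip

\emph{Step 1.} We produce a valuation which moves infinitely often.

Let $X_i\to Z_i$ be the flipping contraction, and let $T_i$ be the normalisation in $\Bbbk$ of the image of $V_i$ in $Z_i$. Let $C_i\subsetneq T_i$ be the preimage of the image of the flipping locus. Then $S_i\to T_i\leftarrow S_{i+1}$ are isomorphisms over $T_i\setminus C_i$.

Each map $X_i\dashrightarrow X_j$ is an isomorphism at the generic point of $V_i$. So a common resolution of $S_i$ and $S_j$ maps to the normalised graph of this map. Take $j=i+1$ and pull back the effective divisor which compares $D_i$ and $D_{i+1}$. Lemma \ref{lem:adjunction}(a) then gives condition (ii) of Notation \ref{not:sequence}. By Lemma \ref{lem:adjunction}(b) and induction, condition (iii) holds for all $i\geq k$, for some $k$. We remove from $J$ the indices smaller than $k$.

By Proposition \ref{prop:moving} there is a valuation $w$ of $\Bbbk$ such that the non-decreasing sequence $b_i(w)$ is bounded and not eventually constant. For $i\geq k$, its centre on $S_i$ is not contained in $\Nklt(S_i)$.

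\medskip

\emph{Step 2.} We bound the Cartier indices at the centre of $w$ for $i\in J$.

The inequality \eqref{eq:ample} says that a certain combination of the pullbacks of admissible divisors is effective on the normalised graph of $X\dashrightarrow X_i$. Pulling it back as in Step 1 and using Lemma \ref{lem:adjunction}(a) and $b_1\geq0$, we get
\begin{equation}\label{eq:restricted}
v(\nu_i^*A_i)\leq v(\nu_1^*\Theta)+c\,b_i(v)
\end{equation}
for all $i\in J$ and all valuations $v$ over $S_i$.

Fix a log resolution $Y$ of the g-pair $S_k$ which also dominates $S_1$. There is $C_1>0$ with $v(\nu_1^*\Theta)\leq C_1a(v,Y)$ for all $v$. For $i\in J$, let $S_i'$ be a small $\Q$-factorial modification of an affine open subset of $S_i\setminus\Nklt(S_i)$ which meets the centre of $w$; see Lemma \ref{lem:lsc}(c). A valuation $v$ with a centre on $S_i'$ is not centred in $\Nklt(S_k)$. So \eqref{eq:eps} and \eqref{eq:drop} give
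\begin{equation}\label{eq:chain}
\varepsilon\,a(v,Y)\leq b_k(v)\leq b_i(v)\leq a(v,S_i'),
\end{equation}
where $\varepsilon\in(0,1]$ is independent of $i$ and $v$. In particular $b_i(v)\geq\varepsilon$. Set $q:=\lfloor1/\varepsilon\rfloor!$. By Lemma \ref{lem:adjunction}(c), for every admissible Weil divisor $F$ on $X_i$ the pullback of $qF$ to $S_i'$ is a Weil divisor.

Let $U\subseteq\Bbbk$ consist of the restrictions to $V$ of the functions $l/l_0$, where $l$ is a linear form and $l_0$ defines $A$. This space contains $1$ and a transcendence basis of $\Bbbk$. Its elements are sections of the pullback of $A$ to $Y$. They are also sections of the pullback $G$ of $qA_i$ to $S_i'$, because $A_i+\ddiv(l/l_0)\geq0$ on $X_i$. By \eqref{eq:restricted} and \eqref{eq:chain},
\[ v(G)+a(v,Y)\leq\Big(\frac{qC_1+1}{\varepsilon}+qc\Big)\,a(v,S_i'). \]
Lemma \ref{lem:index} therefore applies with a constant independent of $i$. We obtain a positive integer $I$ such that
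\begin{equation}\label{eq:discrete}
w(\nu_i^*F_i)\in\tfrac1{qI}\Z
\end{equation}
for all $i\in J$ and all admissible Weil divisors $F$ on $X$.

\medskip

\emph{Step 3.} Let $F$ be a component of $D$. Since $A$ is ample and $F$ is admissible, there are positive integers $\ell$ and $m$, an effective admissible divisor $F'$ and a rational function $\varphi$ such that
\[ mF+F'=\ell A+\ddiv\varphi. \]
The function $\varphi$ is a unit at the generic point of $V$. Pushing forward to $X_i$ and pulling back to $S_i$ gives
\[ 0\leq m\,w(\nu_i^*F_i)\leq\ell\,w(\nu_i^*A_i)+w(\varphi|_V). \]
For $i\in J$ the right-hand side is bounded by \eqref{eq:restricted}, since $b_i(w)$ is bounded. By \eqref{eq:discrete}, the numbers $w(\nu_i^*F_i)$ with $i\in J$ form a finite set.

This holds for each of the finitely many components of $D$. By Lemma \ref{lem:adjunction}(a), the sequence $b_i(w)$ takes only finitely many values on the infinite set $J$. Being non-decreasing, it is eventually constant, which contradicts Step 1.
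\end{proof}

\section{Proofs of main results}\label{sec:proofs}

We first derive \eqref{eq:tame} from nefness. The divisor $\Lambda$ below will be zero except in the proof of Theorem \ref{thm:scaling}.

\begin{prop}\label{prop:nef}
Consider a stable MMP of a $\Q$-factorial log canonical g-pair $(X/Z,B+M)$. Let $\K$ be a compact set of strongly big classes, and let $\Lambda$ be an $\R$-divisor with $\delta_i(\Lambda,v)=0$ for all $i$ and $v$. Suppose that for each $i$ in an infinite set $J$ a class
\[ H^{(i)}+t_iD+u_i\Lambda,\qquad H^{(i)}\in\K,\quad t_i,u_i\in\R, \]
becomes nef over $Z$ on $X_i$. Then:
\begin{enumerate}[\normalfont (a)]
\item $t_i\to+\infty$;
\item there is no finite sequence $X\dashrightarrow X'$ of steps of a $(K_X+B+M)$-MMP over $Z$ such that $v(\Lambda')=v(\Lambda)$ for all $v$ and $D'+u\Lambda'$ is nef over $Z$ for some $u\in\R$. Here primes denote pushforwards to $X'$.
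\end{enumerate}
\end{prop}

\begin{proof}
(a) Applying \eqref{eq:neg} to the small map $X_i\dashrightarrow X$, we obtain
\[ \delta_i(H^{(i)},v)\leq-t_i\,\delta_i(D,v)=t_i\big(a_i(v)-a_1(v)\big). \]
As $a_i\geq a_1$, Theorem \ref{thm:core} shows that for each $c\geq0$ there are only finitely many $i\in J$ with $t_i\leq c$.

(b) Suppose that $X'$ exists. On a common resolution of $X_i$ and $X'$, the difference of the pullbacks of $D_i$ and $D'$ equals that of the pullbacks of $D_i+u\Lambda_i$ and $D'+u\Lambda'$. So it is anti-nef over $X_i$. Its pushforward to $X_i$ is effective, because $X_i$ and $X$ have the same prime divisors and $v(D)\geq v(D')$ for all $v$. By the Negativity lemma,
\[ v(D_i)\geq v(D')\quad\text{for all }v. \]

Let $i\in J$ and write $H=H^{(i)}$. Applying \eqref{eq:neg} to $X_i\dashrightarrow X'$ gives
\begin{equation}\label{eq:compare}
\delta_i(H,v)+t_i\big(v(D_i)-v(D')\big)\leq v(H')-v(H).
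\end{equation}
For fixed $v$, the right-hand side is bounded as $H$ varies in $\K$. If $v$ is a log canonical place, then $\delta_i(H,v)=0$ and $v(D_i)=v(D)$ by stability. So (a) and \eqref{eq:compare} force $v(D)=v(D')$. Hence $X\dashrightarrow X'$ is an isomorphism outside a closed subset of $X$ which contains no log canonical centre.

Let $\Theta$ be an effective admissible Cartier divisor containing this subset. The numbers $v(H')-v(H)$ are the orders of a divisor on a fixed common resolution of $X$ and $X'$. This divisor lies over $\Theta$ and depends linearly on $H$. After replacing $\Theta$ by a multiple, we therefore have $v(H')-v(H)\leq v(\Theta)$ for all $H\in\K$ and all $v$. By \eqref{eq:compare}, $\delta_i(H^{(i)},v)\leq v(\Theta)$ whenever $t_i\geq0$. This contradicts Theorem \ref{thm:core}.
\end{proof}

In the proofs below we discard finitely many steps to make the given MMP stable. Lemma \ref{lem:big}(a) allows us to replace $\K$ by its image on the new first model.

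\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $H^{(i)}+t_iD$, with $H^{(i)}\in\K$, becomes nef on $X_i$ for infinitely many $i$. We may assume that the MMP is stable. Proposition \ref{prop:nef}(a) with $\Lambda=0$ gives $t_i\to+\infty$. This proves the last assertion of the theorem.

The classes $H^{(i)}+t_iD$ are pseudoeffective over $Z$ on $X$, since $X\dashrightarrow X_i$ is small. Dividing by $t_i$ and passing to the limit shows that $D$ is pseudoeffective over $Z$. Under the hypothesis of the first assertion, the g-pair is therefore NQC. By Theorem \ref{thm:known}(a), with $N=0$ and $P$ sufficiently ample, some MMP starting from $X$ ends with a minimal model. This contradicts Proposition \ref{prop:nef}(b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:scaling}]
In an infinite MMP with scaling all nef thresholds $\lambda_i$ are positive, and $C+\lambda_i^{-1}D$ becomes nef on $X_i$. Apply Theorem \ref{thm:main} with $\K=\{C\}$.
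\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:scaling}]
Suppose that there are infinitely many such models. By Theorem \ref{thm:known}(b) we may assume that the MMP is stable and that all nef thresholds are equal to some $\lambda>0$. On the new first model, $\lambda(P+N)$ is a scaling divisor. Every step is trivial for $\Lambda:=D+\lambda(P+N)$, so $\delta_i(\Lambda,v)=0$ for all $i$ and $v$. As $D$ and $\Lambda$ span the same space as $D$ and $P+N$, we are in the situation of Proposition \ref{prop:nef}. In particular, $t_i\to+\infty$.

Now run from $X$ a terminating MMP with scaling of $\lambda(P+N)$, as given by Theorem \ref{thm:known}(a). Suppose that its nef threshold drops below $1$. Let $X'$ be the first model on which this happens, and let $\mu<1$ be the threshold there. The steps leading to $X'$ are $\Lambda$-trivial, and $(1-\mu)D'+\mu\Lambda'$ is nef over $Z$. This contradicts Proposition \ref{prop:nef}(b).

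So the threshold is always $1$. The program then ends with a Mori fibre space $X'$, whose contracted curves $\gamma$ satisfy $\Lambda'\cdot\gamma=0$ and $D'\cdot\gamma<0$. The pushforward of $H^{(i)}+t_iD+u_i\Lambda$ to $X'$ is pseudoeffective over $Z$, so it is non-negative on $\gamma$. Since $\K$ is compact, the numbers $t_i$ are bounded from above, a contradiction.

For the last assertion, let $\K$ consist of the given strongly big combination. Then the set in the theorem contains the zero class, which is nef on every model.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:movable}]
Suppose that there is an infinite MMP. The strict transform on $X$ of a general very ample divisor on $X_i$ is movable. Its class is non-zero, since its pushforward is positive on the ray contracted at the $i$-th step. Rescale it to a class $L^{(i)}$ of norm $1$. A subsequence converges to a non-zero class $L$ in the closed movable cone.

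Choose $t$ such that $L+tD$ is strongly big, and let $\K$ be a compact neighbourhood of $L+tD$ consisting of strongly big classes. Then $L^{(i)}\in\K-tD$ for infinitely many $i$. This contradicts the last assertion of Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:klt}]
We may assume that all steps are flips, and we take $D=K_X+B+M$.

(a) By Proposition \ref{prop:moving} there is a valuation $w$ such that the non-decreasing sequence $a_i(w)=a_1(w)+w(D)-w(D_i)$ is bounded and not eventually constant. If $rD_i$ were Cartier for a fixed $r$ and infinitely many $i$, then $a_i(w)$ would take only finitely many values on these indices. This is impossible.

(b) Suppose that $L+B+M+tD$ is big over $Z$. Then for infinitely many $i$ the classes
\[ H^{(i)}:=L^{(i)}-K_X+(t+1)D \]
lie in a fixed compact set of big classes. We have $\delta_i(L^{(i)},v)\leq0$ by \eqref{eq:neg}, and $-\delta_i(K_X,v)=a(v,X_i)-a(v,X)$. Moreover, $|\delta_i(D,v)|\leq a_i(v)\leq a(v,X_i)$. Hence
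\[ \delta_i(H^{(i)},v)\leq(1+|t+1|)\,a(v,X_i). \]

Let $A$ be a hyperplane section of $X$ and let $Y$ be a log resolution of the g-pair. By \eqref{eq:eps} and \eqref{eq:drop} we have $\varepsilon\,a(v,Y)\leq a_1(v)\leq a(v,X_i)$. The orders of any fixed divisor on $X$ are bounded by a multiple of $a(v,Y)$. So Lemma \ref{lem:big}(b) gives a constant $C$ such that
\[ v(A_i)+a(v,Y)\leq C\,a(v,X_i) \]
for all $v$ and infinitely many $i$. Apply Lemma \ref{lem:index} with $S=X_i$, with $G=A_i$, and with $U$ the space of sections of $\OO_X(A)$ given by linear forms. It follows that the Cartier index of $D_i$ is bounded along these indices, contrary to (a).
\end{proof}

\end{document}
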